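\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cd}[1]{\ulcorner #1\urcorner}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\tr}{\mathit{tr}}
\newcommand{\Seq}{\mathit{Seq}}
\newcommand{\Ch}{\mathit{Ch}}
\newcommand{\nx}{\mathit{next}}

\title{\bf A Logarithmic Cost Model\\ for the Lambda Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convertible lambda terms are joined by a chain of beta steps, each taken forwards or backwards. The length of the shortest chain from a term to its normal form is a cost measure that refers to no machine and no strategy. We show that it measures the logarithm of time. Every Turing machine is represented by a fixed term which, on an input of length $n$ requiring $T$ machine steps, is converted into the answer by $O(\log n+\log T)$ beta steps. Conversely, a term at distance $d$ from its normal form $N$ reaches it in at most $4^d|N|$ leftmost steps. Hence conversions of logarithmic length characterize $\s{P}$, and conversions of polynomial length characterize $\s{EXP}$. In particular this count of ordinary beta steps violates the invariance thesis, unconditionally. If each step is also charged for the growth of the term, as in the model of Dal Lago and Martini, the thesis holds if and only if $\s{P}=\s{NP}$.
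\end{abstract}

\section{Introduction}

Time complexity classes are robust because the usual machines imitate one another cheaply. The \emph{invariance thesis} of Slot and van Emde Boas~\cite{SvEB} turns this fact into a test, whose time component can be put as follows:
\begin{quote}
\emph{A way of counting steps is reasonable when it is polynomially related to the running time of Turing machines.}
\end{quote}
The test is delicate for the lambda calculus, where one beta step can copy a subterm of any size. Dal Lago and Martini~\cite{DLM} passed it for call-by-value evaluation by charging each step for the growth of the term. They had two objections to the plain number of beta steps: it ignores size, and it depends on a strategy. The first objection has since lost much of its force. The plain count has been proved reasonable for one strategy after another, and to our knowledge no count of ordinary beta steps has been shown to fail.

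The second objection has an obvious remedy. The lambda calculus is an equational theory, and a proof of $M=_\beta N$ is a chain of beta steps in either direction. Let $d(M,N)$ be the length of the shortest chain. This number involves no strategy, and it gives credit for any sharing that can be expressed within the calculus. For example, let $M_0=I$ be the identity and $M_{j+1}=M_jM_j$. Every reduction of $M_j$ to $I$ has $2^j-1$ steps. But one backward step collects all the copies of $II$ into a single argument, one step reduces it, and one step distributes the result. So $d(M_j,I)\le 3j$.

This example is repetitive and parallel. A general computation is neither: it passes through many different configurations, each depending on the previous one. One would expect most of its steps to have to be paid for. We prove that the exponential saving is always available, and that no greater saving is possible. Let $\s{Conv}(s)$ be the class of languages decided by a fixed term through conversions of length $O(s(n))$, the input being given as a balanced tree (Definition~\ref{def:conv}). Our main result, Theorem~\ref{th:main}, is that
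$$
\s{Conv}(s)=\s{DTIME}(2^{O(s)})\qquad\mbox{for every $s(n)\ge\log(n+2)$.}
$$
Thus the beta rule, which measures time when directed by the usual strategies, measures the logarithm of time when used as an equation, up to a constant factor. It follows that no evaluator runs in time polynomial, or even subexponential, in the length of the shortest conversion. In Section~\ref{sec:size} we show that charging for size does not repair the model, unless $\s{P}=\s{NP}$.

The idea of the simulation is the following. The program computes each tape cell by a case analysis and passes a \emph{constant} to the rest of the computation. Each branch thus describes the whole future, under the assumption that the test has a certain outcome. A backward step may treat different occurrences of a subterm differently, so a few such steps can single out the right branch of every test, before any test has been evaluated. Along the chosen branches all the tests have constant arguments, and they can be evaluated together. What remains is a long chain of projections, which is removed by repeated halving.

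\subsection{Previous Work}

The number of beta steps is reasonable for weak evaluation~\cite{BG}, for leftmost-outermost reduction~\cite{ADL}, and for strong call-by-value~\cite{ACS,BCD}. Reasonable space measures are given in~\cite{FKR,ADLV}. Accattoli~\cite{Acc} discusses the lack of examples of unreasonable strategies. The main negative result, due to Asperti and Mairson~\cite{AM}, concerns L\'evy's parallel steps, each of which contracts a whole family of redexes. Our steps contract or create one redex. Asperti~\cite{Asp} observes that recognizing equal subterms can outperform L\'evy's sharing; a backward step is the calculus's own form of such recognition.

The passage from conversions to reductions has been studied through quantitative standardization and Church--Rosser theorems. Xi's bound for standardization is doubly exponential~\cite{Xi}, and the general bounds for Church--Rosser diagrams in~\cite{KS,Fuj} are not elementary. When one end of the conversion is normal we obtain a single exponential. This half of our result is a short application of the non-idempotent intersection types of de Carvalho~\cite{dC}; see also~\cite{BKV}.

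The new half is the simulation, and some of its ingredients are classical. Substitution is a known source of speed-up for equational proofs~\cite{Sta}. Guessing a computation table and checking it locally is the method of Cook and Levin. Making a value constant by a case analysis is ``the trick'' of partial evaluation~\cite{JGS}. The difficulty here is that an equational proof cannot assume a guess and justify it later by induction: each step must preserve the meaning of the term. Finally, our characterization has the same form as that of alternating space~\cite{CKS}, with which conversion length therefore agrees.

\section{Syntax}

We work in the pure untyped lambda calculus, modulo renaming of bound variables.

\begin{definition}
The size $|M|$ is the number of nodes of $M$. Substitution $M\{N/x\}$ avoids capture, and several substitutions within one pair of braces are simultaneous. We write $M\to N$ for the contraction of one beta redex, in any position. A \emph{conversion} of length $k$ is a sequence $M_0,\dots,M_k$ in which $M_{i-1}\to M_i$ or $M_i\to M_{i-1}$ for each $i$. The \emph{distance} $d(M,N)$ is the least length of a conversion from $M$ to $N$.
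\end{definition}

Distance is symmetric and satisfies the triangle inequality. It does not increase when both terms are placed in the same one-hole context, even one that binds their variables. Nor does it increase when the same substitution is applied to both.

We use standard encodings. The identity is $I$, the pair $\langle M,N\rangle$ is $\lambda z.zMN$, the Church numeral for $h$ is $\num h$, and $\Theta$ is Turing's combinator, with $\Theta F\to^2F(\Theta F)$. The element $a_e$ of a finite set $\{a_1,\dots,a_m\}$ has code $\cd{a_e}=\lambda x_1\dots x_m.x_e$. In particular $\cd0=\lambda xy.x$ and $\cd1=\lambda xy.y$. A function $g$ between finite sets is represented, by nested case analysis, by a closed term $\cd g$ with $\cd g\,\cd{b_1}\cdots\cd{b_r}\to^*\cd{g(b_1,\dots,b_r)}$.

Since we count fewer steps than there are input symbols, we present inputs as balanced trees.

\begin{definition}
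For $x\in\{0,1\}^*$, let $\ell\ge1$ be least with $2^\ell>|x|$. Let $\hat x$ be the word ${\triangleright}x$ padded with blanks $\Box$ to length $2^\ell$. Put $t(a)=l_a$ for a symbol $a$, and $t(vw)=n\;t(v)\,t(w)$ for words $v,w$ of equal length. Then
$$
\cd x=\langle\,\num\ell,\ \lambda n\,l_\triangleright\, l_0\,l_1\,l_\Box.\,t(\hat x)\,\rangle .
$$
\end{definition}

This term has size $O(|x|+1)$. It can be computed from the usual list encodings in polynomially many steps, so the choice of encoding is immaterial for the characterization of $\s{EXP}$.

\section{An Abstract Distance Measure}

\begin{definition}\label{def:conv}
A language $L\subseteq\{0,1\}^*$, with characteristic function $\chi$, is in $\s{Conv}(s)$ if there is a closed term $P$ such that $d(P\cd x,\cd{\chi(x)})=O(s(|x|))$ for all $x$.
\end{definition}

Short conversions will be built from three lemmas. The first says that one conversion can be used at any number of disjoint positions.

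\begin{lemma}[Sharing]\label{l:share}
$d(C\{X/f\},C\{Y/f\})\le d(X,Y)+2$.
\end{lemma}
\begin{proof}
Expand to $(\lambda f.C)X$, convert the argument to $Y$, and contract.
\end{proof}

The second says that two instances of a conversion cost little more than one.

\begin{lemma}[Two Instances]\label{l:two}
Write $X^b$ for $X\{\cd b/n\}$. Then
$$
d\big(C\{X^0/f_0,X^1/f_1\},\ C\{Y^0/f_0,Y^1/f_1\}\big)\le d(X,Y)+10 .
$$
\end{lemma}
\begin{proof}
For fresh $g$, the term $\big(\lambda g.(\lambda f_0f_1.C)(g\cd0)(g\cd1)\big)(\lambda n.X)$ reduces to the first term in five steps. The same holds with $Y$ in place of $X$ and the second term.
\end{proof}

Fix finitely many functions between finite sets. A \emph{formula} is a variable, a code $\cd a$, or a well-sorted term $\cd gF_1\cdots F_r$ where $g$ is one of these functions and the $F_i$ are formulas. Variables and codes have depth $0$. A closed formula has a \emph{value} in the obvious sense. For a finite set $\Gamma$, include among the functions the multiplexer $\{0,1\}\times\Gamma\times\Gamma\to\Gamma$. Then every function $\{0,1\}^r\to\Gamma$ is computed by a formula of depth at most $r$, namely its decision tree.

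\begin{lemma}[Evaluation]\label{l:eval}
Let $F_1,\dots,F_N$ be closed formulas of depth at most $r$, with values $v_1,\dots,v_N$. For every term $C$,
$$
d\big(C\{F_1/z_1,\dots,F_N/z_N\},\ C\{\cd{v_1}/z_1,\dots,\cd{v_N}/z_N\}\big)=O(r).
$$
The constant depends only on the chosen functions, and not on $N$ or $C$.
\end{lemma}
\begin{proof}
The subformulas of depth $1$ occupy disjoint positions. Each is one of a fixed finite list of closed terms $\cd g\,\cd{b_1}\cdots\cd{b_k}$. One use of Lemma~\ref{l:share} for each member of the list replaces all of them by their values. This takes $O(1)$ steps and lowers by one the depth of every formula that is not yet a code. Repeat $r$ times.
\end{proof}

Consequently, two terms are at distance $O(r)$ if they differ only in closed formulas of depth at most $r$, and corresponding formulas have equal values.

\section{Simulating Turing Machines}\label{sec:sim}

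Fix a deterministic Turing machine with one tape, infinite to the right, which initially holds ${\triangleright}x$ followed by blanks. The head starts on cell $0$ and never moves to its left. The machine halts only on that cell, in a state giving the answer $0$ or $1$. Every machine can be put in this form with polynomial slowdown. All constants in this section depend on the machine only.

Let $\Gamma=\{a_1,\dots,a_m\}$ be the set of cell contents: a tape symbol, together with a state if the head is there. The next content of a cell is a function of the contents of the cell and of its two neighbours, a missing neighbour being written $\bot$. For a finite word $c$ over $\Gamma$, let $\nx(c)$ be the result of applying this rule at every position. We arrange that halting configurations do not change.

The \emph{summary} of $c$ at position $i$ is
$$
\sigma(c,i)=(c_{\mathrm{first}},c_{i-1},c_i,c_{i+1},c_{\mathrm{last}})\in Q=(\Gamma\cup\{\bot\})^5 .
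$$
There are functions $\iota:\Gamma\to Q$, $\nu:\{0,1\}\times Q\times Q\to Q$ and $\delta:Q\to\Gamma$ such that, whenever $|c|=|c'|=2^j$ and $i<2^j$,
$$
\sigma(a,0)=\iota(a),\qquad
\sigma(cc',\,b2^j+i)=\nu(b,\sigma(c,i),\sigma(c',i)),\qquad
\nx(c)_i=\delta(\sigma(c,i)).
$$
Indeed, $\nu$ selects the window of half $b$, and fills a missing neighbour at the junction from the adjacent end of the other half. Formulas will be built from $\iota,\nu,\delta$ and the multiplexer.

A word of length $2^j$ is represented by a function from addresses to summaries. An address is a nest of pairs holding bits, the most significant first. Put
$$
\s{Leaf}=\lambda va.\cd\iota\,v,\qquad
\s{Node}=\lambda xya.\cd\nu\,(a\cd0)\,(x(a\cd1))\,(y(a\cd1)),
$$
$$
\tr(a)=\s{Leaf}\,\cd a,\qquad \tr(cc')=\s{Node}\;\tr(c)\;\tr(c')\quad(|c|=|c'|).
$$
These applications are left unreduced.

We first show that a tree can be consulted at a symbolic address. Let $n_j$ and $q_j$ be variables ranging over bits. Given a $\Gamma$-valued formula $W$ not containing $n_1,\dots,n_h$, define for $1\le j\le h$:
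$$
\begin{array}{lll}
U_0=\s{Leaf}\,W, &\quad& U_j=\s{Node}\;U_{j-1}\{\cd0/q_j\}\;U_{j-1}\{\cd1/q_j\},\\
V_0=\cd\iota\,W, && V_j=\cd\nu\;n_j\;V_{j-1}\{\cd0/q_j\}\;V_{j-1}\{\cd1/q_j\},\\
\mathit{ad}_0=I, && \mathit{ad}_j=\langle n_j,\mathit{ad}_{j-1}\rangle .
\end{array}
$$
Suppose that, once its other variables have been instantiated, $W$ computes $i\mapsto c_i$ from the digits $q_h\dots q_1$ of $i$. Then $U_h$ is $\tr(c)$ with closed formulas in place of the letters. Also, $V_h$ is a formula, deeper than $W$ by $h+1$, that computes $\sigma(c,i)$ from the digits $n_h\dots n_1$ of $i$.

\begin{lemma}[Lookup]\label{l:look}
$d(U_h\,\mathit{ad}_h,V_h)=O(h)$ for $h\ge1$. Moreover, if $c\in\Gamma^{2^h}$ and $A$ is $\mathit{ad}_h$ instantiated with the digits of $i$, then $d(\tr(c)\,A,\cd{\sigma(c,i)})=O(h)$.
\end{lemma}
\begin{proof}
We have $U_0\,\mathit{ad}_0\to^2V_0$, and $U_j\,\mathit{ad}_j$ reduces in twelve steps to
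$$
\cd\nu\;n_j\;\big((U_{j-1}\,\mathit{ad}_{j-1})\{\cd0/q_j\}\big)\;\big((U_{j-1}\,\mathit{ad}_{j-1})\{\cd1/q_j\}\big).
$$
By Lemma~\ref{l:two}, each level adds a constant to the distance. For the second claim, take for $W$ the decision tree of $i\mapsto c_i$. Pass from $\tr(c)$ to $U_h$ by Lemma~\ref{l:eval}, apply the first claim, and evaluate by Lemma~\ref{l:eval} again.
\end{proof}

We now give the program that performs $2^h$ machine steps on $2^h$ cells, where $h\ge1$. It is written in continuation-passing style and has $2h$ levels of binary recursion. The lower $h$ levels divide the tape, and the upper $h$ levels divide time. Write $S\cdot B$ for $\lambda a.S\langle B,a\rangle$, and define
$$
\begin{array}{llll}
L_j=s\cdot\cd0, & R_j(x)=s\cdot\cd1, & J_j(x,y)=\s{Node}\,x\,y &\mbox{for }1\le j\le h,\\
L_j=s, & R_j(x)=x, & J_j(x,y)=y &\mbox{for }h<j\le2h.
\end{array}
$$
For terms $X,Y$ in which $s,k,x,y$ are not free, put
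$$
\Seq_j(X,Y)=\lambda sk.\;X\;L_j\;\big(\lambda x.\,Y\;R_j(x)\;(\lambda y.\,k\,J_j(x,y))\big).
$$
The program is $A_{2h}$, where
$$
A_0=\lambda sk.\;\cd\delta\,(sI)\;(k\;\tr(a_1))\cdots(k\;\tr(a_m)),\qquad A_j=\Seq_j(A_{j-1},A_{j-1}).
$$
Thus $A_0$ computes one new cell and passes it on as a constant, $A_h$ computes a new configuration, and $A_{2h}$ does this $2^h$ times.

\begin{proposition}\label{p:run}
For every $c\in\Gamma^{2^h}$ and variable $k$,
$$
d\big(A_{2h}\;\tr(c)\;k,\ \ k\;\tr(\nx^{2^h}(c))\big)=O(h).
$$
\end{proposition}

The proof takes the next four lemmas. Fix $c$ and put $c^t=\nx^t(c)$. The occurrences of $A_0$ in $A_{2h}$ are numbered, from left to right, by $p=t2^h+i$ with $t,i<2^h$. The variables $n_{2h}\dots n_{h+1}$ stand for the digits of $t$, and $n_h\dots n_1$ for those of $i$. We write $X[p]$ for $X$ with all these digits substituted, and $X[t]$ when only those of $t$ are. In a definition at level $j$, the notation $X^b$ means $X\{\cd b/n_j\}$.

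\paragraph{Guessing.}
Let $W$ be a formula of depth at most $2h$ such that $W[p]$ has value $c^{t+1}_i$. It is the table of the computation. Define
$$
\begin{array}{rcl}
\s{Sel}_e&=&\lambda guk.\;g\,(k\;\tr(a_1))\cdots(k\;\tr(a_{e-1}))\;u\;(k\;\tr(a_{e+1}))\cdots(k\;\tr(a_m)),\\
\s{Sel}&=&\lambda v.\,v\;\s{Sel}_1\cdots\s{Sel}_m,\\
\s{Try}&=&\lambda vsk.\;\s{Sel}\;v\;(\cd\delta\,(sI))\;(k\,(\s{Leaf}\,v))\;k .
\end{array}
$$
For every $a\in\Gamma$, direct reduction gives
\begin{equation}\label{eq:try}
\s{Try}\,\cd a\to^*A_0,\qquad\qquad \s{Sel}\,\cd a\,\cd a\to^*\lambda uk.u=\cd0 .
\end{equation}
The first fact says that any guess $a$ may be inserted, right or wrong. The second says that a right guess turns a test into a projection. Put
$$
E_0=\s{Try}\;W,\qquad E_j=\Seq_j(E_{j-1}^0,E_{j-1}^1).
$$

\begin{lemma}\label{l:guess}
$d(A_{2h},E_{2h})=O(h)$.
\end{lemma}
\begin{proof}
$E_{2h}$ is $A_{2h}$ with the $p$-th occurrence of $A_0$ replaced by $\s{Try}\;W[p]$. For each $a\in\Gamma$, use Lemma~\ref{l:share} and~\eqref{eq:try} once, to replace by $\s{Try}\,\cd a$ those occurrences for which $c^{t+1}_i=a$. Then use Lemma~\ref{l:eval} to replace each of these letters by the corresponding $W[p]$.
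\end{proof}

\paragraph{Exposing the guessed path.}
The guessed result of a block at level $j$ is $G_j$, where
$$
G_0=\s{Leaf}\;W,\qquad G_j=J_j(G_{j-1}^0,G_{j-1}^1).
$$
Thus $G_h[t]$ is $\tr(c^{t+1})$ with closed formulas in place of the letters. For $j>h$, the term $G_j$ is $G_h$ with $\cd1$ substituted for $n_{h+1},\dots,n_j$.

Let $Z=\s{Sel}\;W\;(\cd\delta\,(sI))$, and let $u$ be a new variable. We define terms $S_j,B_j,K_j,K'_j$ and an operation $\Phi_j$ on terms by simultaneous recursion:
$$
\begin{array}{rcl}
S_0&=&Z\,u\,k,\\
B_j&=&\lambda s.\lambda k.\big(S_j\{k\,G_j/u\}\big),\\
K_j&=&\lambda x.\,B_{j-1}^1\;R_j(x)\;(\lambda y.\,k\,J_j(x,y)),\\
K'_j&=&\lambda y.\,k\,J_j(G_{j-1}^0,y),\\
\Phi_j(X)&=&X^0\big\{L_j/s,\ K_j/k,\ X^1\{R_j(G_{j-1}^0)/s,\ K'_j/k\}/u\big\},\\
S_j&=&\Phi_j(S_{j-1}).
\end{array}
$$
None of $s,k,u$ is free in $G_j$ or $B_j$, and $u$ is not free in $K_j$ or $K'_j$. By induction, $u$ has exactly one free occurrence in $S_j$. This occurrence marks the end of the guessed path.

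\begin{lemma}\label{l:path}
$d(E_j,B_j)\le16j+1$.
\end{lemma}
\begin{proof}
$E_0\to B_0$ in one step. For $j\ge1$, Lemma~\ref{l:two} puts $E_j$ within distance $d(E_{j-1},B_{j-1})+10$ of
$$
\Seq_j(B_{j-1}^0,B_{j-1}^1)=\lambda sk.\,B_{j-1}^0\,L_j\,K_j .
$$
In two steps, the body of this term becomes $S_{j-1}^0\{L_j/s,\ K_j/k,\ K_jG_{j-1}^0/u\}$. At the single position where $u$ stood, we continue with
$$
\begin{array}{rcl}
K_j\,G_{j-1}^0&\to& B_{j-1}^1\;R_j(G_{j-1}^0)\;K'_j\\
&\to^2& S_{j-1}^1\{R_j(G_{j-1}^0)/s,\ K'_j/k,\ K'_jG_{j-1}^1/u\}\\
&\to& S_{j-1}^1\{R_j(G_{j-1}^0)/s,\ K'_j/k,\ k\,G_j/u\}.
\end{array}
$$
The last step is again at a single position. After these six steps the whole term is $B_j$.
\end{proof}

The other copies of $K_j$ and $K'_j$ serve the branches that were not guessed. We leave them untouched.

\paragraph{Checking.}
From now on the operations $\Phi_j$ are fixed. We apply them to terms other than $S_{j-1}$.

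\begin{lemma}\label{l:phi}
$\Phi_j(u)=u$, and $d(\Phi_j(X),\Phi_j(Y))\le d(X,Y)+18$ for all $X,Y$.
\end{lemma}
\begin{proof}
The first claim is immediate. For the second, with $f$ fresh, the term
$$
\Big(\lambda f.\;f\,\cd0\,L_j\,K_j\,\big(f\,\cd1\,R_j(G_{j-1}^0)\,K'_j\,u\big)\Big)\,(\lambda n_j\,s\,k\,u.X)
$$
reduces to $\Phi_j(X)$ in nine steps, and it contains $X$ once.
\end{proof}

For a term $Y$ in which $k$ and $u$ are not free, define the \emph{chain}
$$
\Ch(Y)=\Phi_{2h}(\cdots\Phi_1(Y\,u\,k)\cdots)\,\{\tr(c)/s,\ k\,G_{2h}/u\}.
$$
Then $B_{2h}\;\tr(c)\;k\to^2\Ch(Z)$. By Lemma~\ref{l:phi},
\begin{equation}\label{eq:ch}
d(\Ch(Y),\Ch(Y'))\le d(Y,Y')+36h,\qquad d(\Ch(\cd0),\,k\,G_{2h})\le2+36h,
\end{equation}
where the second inequality uses $\cd0\,u\,k\to^2u$ and $\Phi_j(u)=u$.

Each $\Phi_j$ inserts one instance of its argument at the position of $u$ in the other instance. So, with $N=2^{2h}-1$,
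\begin{equation}\label{eq:shape}
\Ch(Y)=Y_0\,\big(Y_1\,(\cdots(Y_N\,(k\,G_{2h})\,H_N)\cdots)\,H_1\big)\,H_0,
\end{equation}
where the terms $H_p$ do not depend on $Y$. For $p=t2^h+i$, where $i$ has digits $i_h\dots i_1$, we have
\begin{equation}\label{eq:state}
Y_p=Y[p]\,\big\{(\cdots(\mathit{st}_t\cdot\cd{i_h})\cdots)\cdot\cd{i_1}\,/\,s\big\},\qquad
\mathit{st}_0=\tr(c),\qquad \mathit{st}_t=G_h[t-1]\ \ (t>0).
\end{equation}
To see this, follow the variable $s$. Levels $1$ to $h$ replace it by $(\cdots(s\cdot\cd{i_h})\cdots)\cdot\cd{i_1}$. A higher level whose digit is $0$ leaves it alone. If $t=0$, it therefore survives until $\tr(c)$ is substituted. Otherwise it is replaced by $G_{j-1}^0$ at the first level $j>h$ whose digit is $1$. That term is $G_h$ with $n_j$ set to $0$ and $n_{h+1},\dots,n_{j-1}$ set to $1$. The remaining levels supply the higher digits of $t$, which gives $G_h[t-1]$.

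Every test in $\Ch(Z)$ thus refers to a tree whose leaves are closed formulas. No test is waiting for the outcome of another.

\begin{lemma}\label{l:check}
$d(\Ch(Z),\Ch(\cd0))=O(h)$.
\end{lemma}
\begin{proof}
Take a formula $W'$ of depth at most $2h$ that computes $c^t_i$ from the digits $n_{2h}\dots n_{h+1}$ of $t$ and the digits $q_h\dots q_1$ of $i$. Build $U_h$ and $V_h$ from $W'$, and put
$$
Z'=\s{Sel}\;W\;\Big(\cd\delta\,\big(((\cdots(U_h\cdot n_h)\cdots)\cdot n_1)\,I\big)\Big),\qquad
Z''=\s{Sel}\;W\;(\cd\delta\,V_h).
$$
The variable $s$ is free in neither term. We proceed in three stages.

First, both $\mathit{st}_t$ and $U_h[t]$ are $\tr(c^t)$ with closed formulas of depth at most $2h$ in place of the letters. By \eqref{eq:shape} and \eqref{eq:state}, the chains $\Ch(Z)$ and $\Ch(Z')$ differ only in these formulas. By Lemma~\ref{l:eval} they are at distance $O(h)$.

Second, $((\cdots(U_h\cdot n_h)\cdots)\cdot n_1)\,I\to^hU_h\,\mathit{ad}_h$. So $d(Z',Z'')=O(h)$ by Lemma~\ref{l:look}, and $d(\Ch(Z'),\Ch(Z''))=O(h)$ by \eqref{eq:ch}.

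Third, the $p$-th test of $\Ch(Z'')$ is $\s{Sel}\;W[p]\;(\cd\delta\,V_h[p])$. Both arguments are closed formulas of depth $O(h)$. Their values are $c^{t+1}_i$ and $\delta(\sigma(c^t,i))$, and these are equal. By Lemma~\ref{l:eval}, $O(h)$ steps turn every test into a term $\s{Sel}\,\cd a\,\cd a$. By \eqref{eq:try} and $m$ uses of Lemma~\ref{l:share}, $O(1)$ more steps turn every test into $\cd0$. By \eqref{eq:shape}, the result is $\Ch(\cd0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:run}]
In the list
$$
A_{2h}\,\tr(c)\,k,\quad E_{2h}\,\tr(c)\,k,\quad B_{2h}\,\tr(c)\,k,\quad \Ch(Z),\quad \Ch(\cd0),\quad k\,G_{2h},\quad k\;\tr(c^{2^h}),
$$
consecutive terms are at distance $O(h)$. The reasons are, in order: Lemma~\ref{l:guess}, Lemma~\ref{l:path}, the definition of $\Ch$, Lemma~\ref{l:check}, the inequalities \eqref{eq:ch}, and Lemma~\ref{l:eval} applied to $G_{2h}=G_h[2^h-1]$.
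\end{proof}

It remains to obtain a single term that works for all inputs. No advance bound on the running time is needed.

\begin{theorem}\label{th:sim}
For every Turing machine there is a closed term $P$ such that, whenever the machine halts on $x$ after $T$ steps with answer $b$,
$$
d(P\cd x,\cd b)=O\big(\log(|x|+T+2)\big).
$$
\end{theorem}
\begin{proof}
The term $\lambda f.\Seq_j(f,f)$ is a fixed term $\s{Space}$ for all $j\le h$, and a fixed term $\s{Time}$ for all $j>h$. Reducing from the inside gives $\num h\;\s{Time}\;(\num h\;\s{Space}\;A_0)\to^{2h+4}A_{2h}$.

Let $\rho:Q\to\{0,1,\mathit{running}\}$ read the status of the machine from the first component of a summary. Put
$$
\begin{array}{rcl}
\s{Dbl}&=&\lambda hfx.\,hf(hfx),\\
\s{Pad}&=&\lambda p.\,p\,(\lambda sb.\langle\s{Node}\,s\,b,\ \s{Node}\,b\,b\rangle),\\
\s{Loop}&=&\Theta\,\big(\lambda fhp.\;p\,(\lambda sb.\;h\;\s{Time}\;(h\;\s{Space}\;A_0)\;s\;\kappa)\big),
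\end{array}
$$
where $\kappa$ abbreviates the following text, its variables $f,h,p$ being bound in $\s{Loop}$:
$$
\lambda r.\;\cd\rho\,\big(r\,(h\,(\lambda a.\langle\cd0,a\rangle)\,I)\big)\;\cd0\;\cd1\;\big(f\,(\s{Dbl}\,h)\,(h\;\s{Pad}\;p)\big).
$$
For $h\ge\ell$, let $c(h)$ be the initial configuration on $2^h$ cells, and let $\Pi_h=\langle\tr(c(h)),\tr(\Box^{2^h})\rangle$. The head moves at most one cell per step. So $c'=\nx^{2^h}(c(h))$ consists of the first $2^h$ cells of the true configuration at time $2^h$.

Consider $\s{Loop}\;\num h\;\Pi_h$. By the reduction above and Proposition~\ref{p:run}, in $O(h)$ steps we reach the instance of $\kappa$ applied to $\tr(c')$. The address of cell $0$ is built in $O(h)$ steps, and Lemma~\ref{l:look} gives $\cd{\sigma(c',0)}$ in $O(h)$ more. If $2^h\ge T$, then $\cd\rho$ selects $\cd b$. Otherwise it selects $\s{Loop}\,(\s{Dbl}\,\num h)\,(\num h\;\s{Pad}\;\Pi_h)$. Since $\s{Pad}\;\Pi_j\to^4\Pi_{j+1}$, this term reduces in $O(h)$ steps to $\s{Loop}\;\num{2h}\;\Pi_{2h}$.

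Finally, let $a_\ast\in\Gamma$ be the symbol $\triangleright$ together with the initial state, and put
$$
P=\lambda z.\,z\,\Big(\lambda lt.\;\s{Loop}\;l\;\big\langle\, t\;\s{Node}\;\tr(a_\ast)\;\tr(0)\;\tr(1)\;\tr(\Box),\ \ l\,(\lambda b.\s{Node}\,b\,b)\;\tr(\Box)\,\big\rangle\Big).
$$
Then $P\cd x$ reduces in $O(\ell)$ steps to $\s{Loop}\;\num\ell\;\Pi_\ell$. The rounds use $h=\ell,2\ell,4\ell,\dots$ and stop as soon as $2^h\ge T$. Their total length is $O(\ell+\log(T+1))$.
\end{proof}

\section{Evaluating with Turing Machines}

We now show that conversions cannot save more. The tool is a quantity that one beta step changes by at most a constant factor: the size of a non-idempotent type derivation~\cite{dC,BKV}.

Types are $\tau::=o\mid\mu\Rightarrow\tau$, where $\mu$ is a finite multiset of types. A context $\Delta$ assigns multisets to variables, almost all of them empty, and contexts are added pointwise. The rules are as follows, with $r\ge0$:
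$$
\frac{}{x:[\tau]\vdash x:\tau}\qquad
\frac{\Delta,x:\mu\vdash M:\tau}{\Delta\vdash\lambda x.M:\mu\Rightarrow\tau}\qquad
\frac{\Delta\vdash M:[\tau_1,\dots,\tau_r]\Rightarrow\tau\qquad(\Delta_i\vdash N:\tau_i)_{i\le r}}{\Delta+\Delta_1+\dots+\Delta_r\vdash MN:\tau}
$$
The \emph{size} of a derivation is its number of rule instances. A subterm occurrence is \emph{typed} if it is the subject of at least one subderivation.

We use the standard substitution lemma of this system, in both directions~\cite{dC,BKV}. A derivation of $\Delta_0,x:[\tau_1,\dots,\tau_r]\vdash X:\tau$ and derivations of $\Delta_i\vdash Y:\tau_i$ combine into a derivation of $\Delta_0+\dots+\Delta_r\vdash X\{Y/x\}:\tau$, by replacing the $r$ axioms for $x$. Every derivation for $X\{Y/x\}$ arises in this way.

\begin{lemma}\label{l:types}
Let $M\to M'$.
\begin{enumerate}
\item A derivation for $M$ yields a derivation for $M'$, with the same context and type, that is no larger. It is strictly smaller if the contracted redex is typed.
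\item A derivation for $M'$ yields a derivation for $M$, with the same context and type, that is at most four times as large.
\end{enumerate}
\end{lemma}
\begin{proof}
The subderivations for the redex $(\lambda x.X)Y$, or for its contractum, are pairwise disjoint. Transform each of them by the substitution lemma and keep the rest of the derivation. Suppose that a subderivation for the contractum has size $e$ and contains $r$ derivations for the substituted copies of $Y$. The corresponding subderivation for the redex has size $e+r+2$, since it has in addition $r$ axioms, an abstraction and an application. As $r\le e$ and $1\le e$, we have $e<e+r+2\le4e$.
\end{proof}

Define \emph{positive} and \emph{negative} types by mutual induction. The type $o$ is both. The type $\mu\Rightarrow\tau$ is positive if $\tau$ is positive and all members of $\mu$ are negative. It is negative if $\tau$ is negative and $\mu$ is a nonempty multiset of positive types. A derivation is \emph{proper} if its final type is positive and all the types in its final context are negative.

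\begin{lemma}\label{l:proper}
A normal form $N$ has a proper derivation of size $|N|$. In a proper derivation for a term that is not normal, the leftmost-outermost redex is typed.
\end{lemma}
\begin{proof}
The first claim is by induction on $N$. Abstraction preserves properness. For $yN_1\cdots N_r$, give $y$ the negative type $[\tau_1]\Rightarrow\dots\Rightarrow[\tau_r]\Rightarrow o$, where $\tau_i$ is the positive type obtained for $N_i$. Each node of $N$ is typed exactly once.

The second claim is by induction on the term. For an abstraction, the premise is proper. A redex at the head of an application is always typed. In $yM_1\cdots M_r$ the type of $y$ is negative, so each $M_i$ has at least one subderivation, and that subderivation is proper. Apply the induction hypothesis to the first $M_i$ that is not normal.
\end{proof}

\begin{theorem}\label{th:upper}
If $N$ is normal and $d(M,N)=d$, then leftmost-outermost reduction takes $M$ to $N$ in at most $4^d|N|$ steps.
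\end{theorem}
\begin{proof}
Start from the derivation for $N$ given by Lemma~\ref{l:proper}, and carry it along the conversion by Lemma~\ref{l:types}. This yields a proper derivation for $M$ of size at most $4^d|N|$. By the same two lemmas, each leftmost-outermost step preserves properness and decreases the size. So the reduction ends within the stated bound, and by the Church--Rosser theorem it ends in $N$.
\end{proof}

Accattoli and Dal Lago~\cite[Corollary 15.3]{ADL} give an algorithm that decides whether two normalizing terms have the same normal form. Its running time is polynomial in their sizes and in the lengths of their leftmost-outermost reductions. With it we obtain the main result.

\begin{theorem}\label{th:main}
For every function $s$ with $s(n)\ge\log(n+2)$,
$$
\s{Conv}(s)=\s{DTIME}(2^{O(s)}).
$$
In particular, $\s{P}=\s{Conv}(\log(n+2))$ and $\s{EXP}=\bigcup_{k\ge1}\s{Conv}((n+2)^k)$.
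\end{theorem}
\begin{proof}
The inclusion from right to left is Theorem~\ref{th:sim}. Conversely, let $P$ witness that a language is in $\s{Conv}(s)$. By Theorem~\ref{th:upper}, the leftmost-outermost reduction of $P\cd x$ has length $2^{O(s(|x|))}$. Compare its normal form with $\cd1$ by the algorithm just cited. This takes time polynomial in $|x|$ and $2^{O(s(|x|))}$, which is $2^{O(s(|x|))}$.
\end{proof}

\begin{corollary}[Failure of Invariance]\label{c:fail}
There is $\varepsilon>0$ such that no Turing machine, given any closed term $M$ with normal form $N\in\{\cd0,\cd1\}$, finds $N$ in time $O(2^{\varepsilon(|M|+d(M,N))})$.
\end{corollary}
\begin{proof}
By the time hierarchy theorem, some language in $\s{DTIME}(2^{O(n)})$ cannot be decided in time $O(2^n)$. By Theorem~\ref{th:sim} there are $P$ and $K$ such that, for long inputs $x$, the size of $P\cd x$ plus its distance from the answer is at most $K|x|$. The term $P\cd x$ can be written down in polynomial time. Take $\varepsilon=1/K$.
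\end{proof}

By the same argument, the factor $4^d$ in Theorem~\ref{th:upper} cannot be replaced by a subexponential one, even at the price of a polynomial in $|M|$.

\section{Charging for Size}\label{sec:size}

The conversions of Section~\ref{sec:sim} pass through very large terms. The difference cost model of~\cite{DLM} was designed to charge for such terms, and its defining formula makes sense for conversions. Give the conversion $M_0,\dots,M_k$ the cost
$$
|M_0|+\sum_{i=1}^k\max\{1,|M_i|-|M_{i-1}|\},
$$
and let $\mathit{Cost}(M)$ be the least cost of a conversion from $M$ to its normal form. The cost bounds both the length of the conversion and the sizes of its terms, and it is bounded by a polynomial in them. Turing machines are simulated at polynomial cost~\cite{DLM}. So the model is invariant exactly when the opposite simulation exists.

\begin{theorem}\label{th:np}
Normal forms can be computed in time polynomial in $\mathit{Cost}(M)$ if and only if $\s{P}=\s{NP}$.
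\end{theorem}
\begin{proof}
A conversion of cost at most $k$ ending in a normal form can be written down and checked in time polynomial in $k$. If $\s{P}=\s{NP}$, such a conversion can also be found in polynomial time when it exists. Try $k=1,2,\dots$ in turn.

For the converse we decide satisfiability. Let $X\circ Y=\lambda x.X(Yx)$ and $\s{D}=\lambda bx.bxx$. Represent each binary connective $g$ by
$$
\hat g=\lambda bb'x_0x_1.\;b\,(b'\,x_{g(0,0)}\,x_{g(0,1)})\,(b'\,x_{g(1,0)}\,x_{g(1,1)}).
$$
For arbitrary terms $X,Y$, the two sides of
\begin{equation}\label{eq:D}
\s{D}\,(\hat g\,X\,Y)\ =_\beta\ \s{D}X\circ\s{D}Y
\end{equation}
reduce to $\lambda x.X(Yxx)(Yxx)$ in $O(1)$ steps, through terms of size $O(|X|+|Y|)$.

Let $\varphi$ be a propositional formula with binary connectives and variables $z_1,\dots,z_r$. Let $M_0$ be $\varphi$ written with the terms $\hat g$, and put
$$
M_j=\big(\lambda f.\,\hat\vee\,(f\cd0)\,(f\cd1)\big)\,(\lambda z_j.M_{j-1}).
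$$
Writing $X^b$ for $X\{\cd b/z_j\}$, we have $M_j\to^3\hat\vee\,M_{j-1}^0\,M_{j-1}^1$. So $M_r$ has size $O(|\varphi|+r)$, and its normal form is $\cd1$ if $\varphi$ is satisfiable and $\cd0$ otherwise. Call a conversion \emph{small} if its length and the sizes of its terms are polynomial in $|\varphi|+r$. We show that a satisfiable $\varphi$ gives a small conversion from $M_r$ to $\cd1$.

Let $N_j$ be obtained from $\varphi$ by replacing each connective by $\circ$, and each $z_i$ by $I$ if $i\le j$ and by $\s{D}z_i$ otherwise. Let $\num2^{\,j}N$ abbreviate $\num2(\cdots(\num2N)\cdots)$, with $j$ copies of $\num2$. We claim that $\s{D}M_j$ has a small conversion to $\num2^{\,j}N_j$.

For $j=0$, apply \eqref{eq:D} at each connective. For $j>0$, equation \eqref{eq:D} converts $\s{D}M_j$ in $O(1)$ steps to
$$
\big(\lambda f.\,f\cd0\circ f\cd1\big)\,(\lambda z_j.\,\s{D}M_{j-1}).
$$
Apply the induction hypothesis once, under $\lambda z_j$, and reduce to $(\num2^{\,j-1}N_{j-1}^0)\circ(\num2^{\,j-1}N_{j-1}^1)$. Since $\s{D}\cd b\to^*I$ for both values of $b$, both $N_{j-1}^0$ and $N_{j-1}^1$ reduce to $N_j$ in $O(|\varphi|)$ steps. One backward step then gives $\num2^{\,j}N_j$. Each level adds $O(|\varphi|)$ steps on terms of size $O(|\varphi|+r)$, and places the previous conversion in a context of constant size. This proves the claim.

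Now substitute any bits for the free variables of $M_j$. The corresponding instance of $\num2^{\,j}N_j$ reduces to $I$ from the inside, using $\s{D}\cd b\to^*I$, $I\circ I\to^*I$ and $\num2I\to^*I$. So for every such instance $X$ of $M_j$ there is a small conversion from $\s{D}X$ to $I$.

Fix a satisfying assignment. We convert the corresponding instance of $M_j$ to $\cd1$, by induction on $j$. For $j=0$, evaluate from the inside. For $j>0$, reduce to a disjunction of two instances of $M_{j-1}$. Convert the one that agrees with the assignment to $\cd1$, and call the other $X$. Both $\hat\vee\,\cd1\,X$ and $\hat\vee\,X\,\cd1$ reduce in $O(1)$ steps to $\lambda x_0x_1.Xx_1x_1$. This expands to $\lambda x_0x_1.\s{D}Xx_1$, which has a small conversion to $\lambda x_0x_1.Ix_1$, and so to $\cd1$. There are $r$ levels, each adding one small conversion and a context of size $O(|\varphi|+r)$. Hence the whole conversion is small.

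So $\mathit{Cost}(M_r)$ is bounded by a fixed polynomial whenever $\varphi$ is satisfiable. Given a normalizer as in the statement, run it on $M_r$ for the resulting polynomial number of steps, and accept if it has returned $\cd1$. This decides satisfiability in polynomial time.
\end{proof}

\section{Conclusions}

The length of a beta conversion is a machine-independent and strategy-independent cost measure, and it corresponds to the logarithm of deterministic time up to a constant factor. Every polynomial-time computation, however sequential, can be expressed by an equation with a proof of logarithmically many steps. The invariance results for the lambda calculus therefore depend on the direction of the beta rule. Once steps may be reversed, the unit cost model fails outright, and the difference cost model fails unless $\s{P}=\s{NP}$.

Our proofs make essential use of backward steps, so they do not exhibit an unreasonable reduction strategy. The conversions of Theorem~\ref{th:sim} also change direction a number of times that grows with $\log T$. We do not know which complexity classes arise when the number of changes is bounded by a constant.

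\end{document}
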